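\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\eqd}{\stackrel{D}{=}}

\begin{document}
\title[Absolute moments of partial sums]
{Recovering a distribution from absolute moments of partial sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_n$ and $T_n$ be sums of $n$ independent copies of random variables $X$ and $Y$, each of which takes both signs. Suppose that $X$ and $Y$ have entire characteristic functions satisfying Cram\'er's condition. We prove that the following statements are equivalent: $(i)$ $\E|S_n|=\E|T_n|$ for infinitely many $n$; $(ii)$ $Y\eqd X$ or $Y\eqd -X$. This solves the inverse problem of Klebanov and of Braverman, Mallows and Shepp for densities with light tails, in particular for densities with compact support. No symmetry is assumed, and the same result holds for absolute moments of any odd order. For densities with exponential tails the statement is false. The proof rests on the global structure of a Riemann surface formed by four inverse branches of the two moment generating functions.
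\end{abstract}

\maketitle

\section{Introduction}

Many characteristics of a random walk $S_n=X_1+\dots+X_n$ with independent identically distributed steps can be expressed through the first absolute moments of its positions. For instance, by a formula of Kac and Spitzer \cite{Kac,Sp}, the expected range of $S_0=0,S_1,\dots,S_n$ equals $\sum_{k\le n}\E|S_k|/k$. One is led to ask how much information on the steps is contained in the sequence $\E|S_n|$. If $\varphi$ is the characteristic function of a step, then
\begin{equation}\label{1.1}
\E|S_n|=\frac1\pi\int_{\R}\big(1-\Re\varphi(t)^n\big)\frac{dt}{t^2}.
\end{equation}
Thus the question is a nonlinear moment problem for $\varphi$. The sequence does not change when the steps change sign, so at best it determines their distribution up to reflection.

This problem was studied in 1995 by Braverman, Mallows and Shepp \cite{BMS}, who attribute it to Klebanov. They proved that the standard normal law is the only symmetric law with $\E|S_n|=\sqrt{2n/\pi}$ for all $n$, and asked what happens without symmetry. They also showed that the symmetric law on $\{-1,1\}$ is determined among all laws. In the opposite direction, they found that the two-sided exponential law, a centered binomial law and a centered geometric law share one sequence, and they expected non-uniqueness to be the rule.

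Recently Lara Benitez \cite{LB} answered their question on the normal law. He constructed an asymmetric law, concentrated on a countable subgroup of $\R$, for which $\E|S_n|=\sqrt{2n/\pi}$ for all $n$. Its characteristic function is real near the origin and hence is not analytic.

Some restriction on the distributions is therefore needed. As far as we know, the earlier uniqueness theorems either assume symmetry or concern one prescribed law. Symmetry makes $\varphi$ real, and (\ref{1.1}) then gives the distribution of $\varphi$ with respect to $dt/t^2$. Without symmetry, (\ref{1.1}) gives only the holomorphic moments of a measure in the unit disc, and these do not determine the measure.

In this paper we prove uniqueness up to reflection for all distributions which take both signs and have an entire characteristic function satisfying Cram\'er's condition. Any infinite set of values of $n$ suffices. In addition we exhibit two densities with exponential tails for which uniqueness fails.

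\section{Results}

For a random variable $X$ put $M_X(z)=\E e^{zX}$. We write $X\in\mathcal E$ if the following conditions hold:

$a)$ $M_X$ is an entire function, i.e., $\E e^{r|X|}<\infty$ for all $r>0$;

$b)$ $\mathbb P(X>0)>0$ and $\mathbb P(X<0)>0$;

$c)$ $\limsup_{|t|\to\infty}|M_X(it)|<1$ (Cram\'er's condition).

\noindent Condition $c)$ holds whenever the distribution of $X$ has a nonzero absolutely continuous component. Condition $b)$ excludes a trivial case, since $\E|S_n|=n|\E X|$ for steps of one sign.

Throughout the paper, $S_n$ and $T_n$ are sums of $n$ independent copies of $X$ and of $Y$, respectively, and $p$ is a fixed odd positive integer.

\begin{theorem}\label{main}
Let $X,Y\in\mathcal E$. In order that
\begin{equation}\label{2.1}
\E|S_n|^p=\E|T_n|^p\quad\text{for infinitely many } n,
\end{equation}
it is necessary and sufficient that $Y\eqd X$ or $Y\eqd -X$.
\end{theorem}

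There is no such result for even exponents, because even moments of $S_n$ depend on finitely many moments of $X$ only. We note two consequences of Theorem~\ref{main} and its proof.

\begin{corollary}\label{cor1}
Let $X$ and $Y$ be bounded random variables which have densities and take both signs. If $\E|S_n|=\E|T_n|$ for infinitely many $n$, then $Y\eqd X$ or $Y\eqd-X$.
\end{corollary}

\begin{corollary}\label{cor2}
Let $X,Y\in\mathcal E$.

$(1)$ If $S_0,\dots,S_n$ and $T_0,\dots,T_n$ have the same expected range for all large $n$, then $Y\eqd X$ or $Y\eqd-X$.

$(2)$ If $\E\max_{0\le k\le n}S_k=\E\max_{0\le k\le n}T_k$ for all large $n$, then $Y\eqd X$, or else $\E X=0$ and $Y\eqd-X$.
\end{corollary}

To state the analytic result behind Theorem~\ref{main} we need some notation. Let $X$ satisfy $a)$ and $b)$. On the real line the function $\log M_X$ has a positive second derivative and tends to $+\infty$ at both ends. Let $c_X$ be its point of minimum and put $\rho_X=M_X(c_X)\le1$. We have $c_X=0$ if $\E X=0$, and $c_X>0$, $\rho_X<1$ if $\E X<0$. There is a unique increasing bijection $Z_X:\R\to\R$ such that
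\begin{equation}\label{2.2}
M_X(Z_X(s))=\rho_Xe^{s^2/2}.
\end{equation}
It is real analytic, $Z_X'>0$ and $Z_X(0)=c_X$. Introduce the odd function
\begin{equation}\label{2.3}
D_X(s):=Z_X(s)^{-p}-Z_X(-s)^{-p},
\end{equation}
which is meromorphic in a neighborhood of $\R$.

\begin{theorem}\label{func}
Let $X$ and $Y$ satisfy $a)$ and $b)$. Assume that their means are both zero or both negative. If $\rho_X=\rho_Y$ and $D_X\equiv D_Y$, then $Y\eqd X$ or $Y\eqd-X$.
\end{theorem}

The next theorem shows that condition $a)$ cannot be weakened to the existence of one exponential moment. The laws mentioned in the Introduction do not show this, since among them only the two-sided exponential law satisfies $c)$.

\begin{theorem}\label{example}
There are centered random variables $X$ and $Y$ with densities and with $\E e^{|X|/5}+\E e^{|Y|/5}<\infty$ such that $\E|S_n|=\E|T_n|$ for all $n$, although $Y$ is distributed neither as $X$ nor as $-X$.
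\end{theorem}

\begin{remark}\label{rem}
No finite set of values of $n$ is sufficient in Theorem~$\ref{main}$ or in Corollary~$\ref{cor1}$.
\end{remark}

Theorem~\ref{main} compares two laws which both belong to $\mathcal E$. It does not say that a law in $\mathcal E$ is determined among all densities. We also do not decide whether $c)$ can be omitted, and we do not treat non-integer exponents.

\section{Expansion of the absolute moments. Auxiliary results}

In this section $X\in\mathcal E$ and $\E X\le0$. We drop the subscript $X$ when there is no risk of confusion.

\begin{lemma}\label{3.1l}
For every $\delta>0$ we have $\sup_{|t|\ge\delta}|M(c+it)|<\rho$.
\end{lemma}

\begin{proof}
Suppose that $|M(c+it_k)|\to\rho$, where $|t_k|\ge\delta$. Let $\mu$ be the distribution of $X$ and let $\nu(dx)=\rho^{-1}e^{cx}\mu(dx)$. Then $\cos t_k(x-y)\to1$ in measure with respect to $\nu\otimes\nu$. Since $\mu$ and $\nu$ are equivalent, the same is true for $\mu\otimes\mu$. Hence $|M(it_k)|\to1$.

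By $c)$, the sequence $t_k$ is bounded, so $|M(it_0)|=1$ for some $t_0\ne0$. But then $|M(imt_0)|=1$ for all integers $m$, which contradicts $c)$.
\end{proof}

Put
\begin{equation}\label{3.1}
R_n(X):=\E|S_n|^p\ \text{ if }\ \E X=0,\qquad
R_n(X):=2\,\E(S_n^+)^p\ \text{ if }\ \E X<0,
\end{equation}
where $y^+=\max\{y,0\}$. Near the origin we have a convergent expansion
$$
D(s)=\sum_{k\ge-p,\ k\text{ odd}}d_ks^k.
$$
If $\E X=0$, then $Z(s)=s/\sigma+O(s^2)$, where $\sigma^2=\E X^2$, and the first nonzero coefficient is
\begin{equation}\label{3.2}
d_{-p}=2\sigma^p.
\end{equation}
If $\E X<0$, the first nonzero coefficient is $d_1=-2pc^{-p-1}Z'(0)$.

The following lemma is an application of the classical saddle point method.

\begin{lemma}\label{3.2l}
For every odd $K\ge1$, as $n\to\infty$,
\begin{equation}\label{3.3}
R_n(X)=(p-1)!\,\rho^n\Big(\sum_{k\le K}\frac{d_k}{\Gamma(-k/2)}\Big(\frac2n\Big)^{k/2}+O\big(n^{-K/2-1}\big)\Big).
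\end{equation}
\end{lemma}

\begin{proof}
For real $y$, the integral
$$
\frac{p!}{2\pi i}\int_{\Re z=x}e^{zy}z^{-p-1}\,dz
$$
equals $(y^+)^p$ if $x>0$ and $(y^+)^p-y^p$ if $x<0$. Since $p$ is odd, $2(y^+)^p-y^p=|y|^p$. Let $L_+$ and $L_-$ be the line $\Re z=c$, oriented upwards and indented by a small semicircle to the right and to the left of $c$, respectively. By Fubini's and Cauchy's theorems, in both cases of (\ref{3.1}),
\begin{equation}\label{3.4}
R_n(X)=-\frac{(p-1)!}{2\pi i}\Big(\int_{L_+}+\int_{L_-}\Big)M(z)^n\,d(z^{-p}).
\end{equation}

The function $Z$ is univalent in a small disc centered at $0$, and $Z^{-p}$ has no singularities in this disc except possibly at $0$. Choose $\delta>0$ so small that the segment $[c-i\delta,c+i\delta]$ lies in the image of the disc and the point $s_\delta=Z^{-1}(c+i\delta)$ satisfies $\Re s_\delta^2<0$. This is possible because $Z'(0)>0$. By Lemma~\ref{3.1l}, the parts of $L_\pm$ with $|\Im z|\ge\delta$ contribute $O((\theta\rho)^n)$ for some $\theta<1$.

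In the remaining parts we substitute $z=Z(s)$. Put $\eta=|s_\delta|$. Let $\ell_+$ and $\ell_-$ be the segment from $-i\eta$ to $i\eta$, indented to the right and to the left of $0$. We deform the paths into $\ell_\pm$ together with the two short arcs of $|s|=\eta$ which join $\overline{s_\delta}$ to $-i\eta$ and $i\eta$ to $s_\delta$. On these arcs $\Re s^2\le\Re s_\delta^2<0$, so they again contribute $O((\theta\rho)^n)$ for some $\theta<1$. The map $s\mapsto-s$ takes $\ell_-$ to $\ell_+$ with the opposite orientation. Therefore, by (\ref{2.2}) and (\ref{2.3}),
$$
R_n(X)=-\frac{(p-1)!}{2\pi i}\,\rho^n\int_{\ell_+}e^{ns^2/2}D'(s)\,ds+O((\theta\rho)^n).
$$

Insert the expansion of $D$. The terms with $k>K$ add up to a holomorphic function whose derivative is $O(|s|^{K+1})$. For this function we straighten $\ell_+$, and the integral is $O(n^{-K/2-1})$. In each of the other terms we extend $\ell_+$ to $\pm i\infty$, with an exponentially small error. The substitution $\tau=s^2/2$ and Hankel's formula then give
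$$
-\frac1{2\pi i}\int e^{ns^2/2}ks^{k-1}\,ds
=-\frac{k\,2^{k/2-1}n^{-k/2}}{\Gamma(1-k/2)}
=\frac{(2/n)^{k/2}}{\Gamma(-k/2)}.
$$
This proves (\ref{3.3}).
\end{proof}

\begin{lemma}\label{3.3l}
Let $X,Y\in\mathcal E$ have means which are both zero or both negative. If $R_n(X)=R_n(Y)$ for infinitely many $n$, then $\rho_X=\rho_Y$ and $D_X\equiv D_Y$.
\end{lemma}

\begin{proof}
Since $D_X$ has a nonzero coefficient, (\ref{3.3}) gives $R_n(X)^{1/n}\to\rho_X$. The same holds for $Y$, so $\rho_X=\rho_Y$. The numbers $1/\Gamma(-k/2)$ are nonzero for odd $k$. Hence a first index at which the coefficients of $D_X$ and $D_Y$ differ would give $R_n(X)\ne R_n(Y)$ for all large $n$. Thus $D_X=D_Y$ near the origin, and therefore along the whole real line.
\end{proof}

\section{A functional equation for inverse branches}

In this section we prove Theorem~\ref{func}. Curves of the form $f(z)=f(z')$ are a familiar tool in the study of compositions of entire functions; see, for example, Eremenko and Rubel \cite{ER}. We use only the standard facts that an irreducible analytic curve has a normalization, and that an affine algebraic curve has the same irreducible components in the analytic and in the algebraic sense; see \cite{Ch}.

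Assume the hypotheses of Theorem~\ref{func}. Put $f_1=f_2=M_X$ and $f_3=f_4=M_Y$, and consider the analytic set
$$
V:=\{(z_1,z_2,z_3,z_4)\in\C^4:\ f_1(z_1)=f_2(z_2)=f_3(z_3)=f_4(z_4)\}.
$$
It is defined by three equations, and every coordinate has discrete fibers on it. Hence $V$ is a curve, and no coordinate is constant on any of its components. Since $\rho_X=\rho_Y$, the real analytic arc
$$
\gamma(s):=\big(Z_X(s),\,Z_X(-s),\,Z_Y(s),\,Z_Y(-s)\big),\qquad s\in\R,
$$
lies in $V$. By the identity theorem it lies in one irreducible component $V_0$.

Let $\mathcal R$ be the normalization of $V_0$. It is a connected Riemann surface to which $\gamma$ lifts. The coordinates $z_1,\dots,z_4$ are nonconstant holomorphic functions on $\mathcal R$, and the map $(z_1,\dots,z_4):\mathcal R\to\C^4$ is proper. Denote by $w$ the common value of the functions $f_i(z_i)$. The equality $D_X\equiv D_Y$ continues from $\gamma$ to all of $\mathcal R$:
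\begin{equation}\label{4.1}
z_1^{-p}-z_2^{-p}-z_3^{-p}+z_4^{-p}=0.
\end{equation}
Introduce the meromorphic functions
\begin{equation}\label{4.2}
A:=z_1^{-p}-z_3^{-p}=z_2^{-p}-z_4^{-p},\qquad
B:=z_1^{-p}+z_4^{-p}=z_2^{-p}+z_3^{-p}.
\end{equation}

If $A\equiv0$, then $Z_X(s)=Z_Y(s)$ for real $s$, because $p$ is odd. By (\ref{2.2}), $M_X=M_Y$. If $B\equiv0$, then $Z_X(s)=-Z_Y(-s)$, and $M_X(z)=M_Y(-z)$. In both cases the theorem follows. \emph{In the rest of this section we assume that $A\not\equiv0$ and $B\not\equiv0$, and we derive a contradiction.}

For large $s>0$ we have $z_1,z_3>0$ and $z_2,z_4<0$ at the point $\gamma(s)$. In particular $z_1^{-p}-z_2^{-p}\not\equiv0$. No single term of (\ref{4.1}) vanishes identically, and hence neither does a sum of three terms. Together with our assumption this shows that
\begin{equation}\label{4.3}
\text{no proper nonempty subsum of (\ref{4.1}) vanishes identically on }\mathcal R.
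\end{equation}

Fix an index $j$. Let $E$ be the set of all $\omega\in\C$ such that $z_j(P_k)\to\omega$ for some sequence $P_k$ which leaves every compact subset of $\mathcal R$. The set $E$ is closed, and $z_j$ is proper over $\C\setminus E$.

\begin{lemma}\label{4.1l}
The set $E$ is at most countable.
\end{lemma}

\begin{proof}
Let $\Sigma$ consist of the number $1$ and the critical values of $M_X$ and $M_Y$. The sets $\Sigma$ and $f_j^{-1}(\Sigma)$ are at most countable. It therefore suffices to consider points $\omega\in E$ with $w_0:=f_j(\omega)\notin\Sigma$.

Take a sequence $P_k$ as in the definition of $E$. Passing to a subsequence, we may assume that every $z_i(P_k)$ has a limit $\omega_i\in\C\cup\{\infty\}$. Let $I$ be the set of indices for which $\omega_i$ is finite. Then $j\in I$. Moreover $I\ne\{1,2,3,4\}$, since the map $\mathcal R\to\C^4$ is proper. For $i\in I$ we have $f_i(\omega_i)=w_0$, and hence $\omega_i\ne0$ and $f_i'(\omega_i)\ne0$.

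Let $V_I\subset\C^I$ be the set on which the values $f_i(x_i)$, $i\in I$, are all equal. Let $h_I(x)=\sum_{i\in I}\pm x_i^{-p}$, with the signs of (\ref{4.1}). Near the point $\omega_I=(\omega_i)_{i\in I}$ the set $V_I$ is a disc, parametrized by the common value of the $f_i(x_i)$. Letting $k\to\infty$ in (\ref{4.1}), we obtain $h_I(\omega_I)=0$.

The function $h_I$ does not vanish identically on this disc. Indeed, for large $k$ the map $(z_i)_{i\in I}$ sends a neighborhood of $P_k$ into the disc. The corresponding subsum of (\ref{4.1}) would then vanish on an open subset of $\mathcal R$, contrary to (\ref{4.3}).

Thus $\omega_I$ is an isolated point of the set $\{x\in V_I:h_I(x)=0\}$. A subset of $\C^I$ has at most countably many isolated points, and there are finitely many choices of $I$. The lemma follows.
\end{proof}

\begin{lemma}\label{4.2l}
Each of the maps $z_j:\mathcal R\to\C$ is proper.
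\end{lemma}

\begin{proof}
Suppose that $E$ is not empty. Being closed and at most countable, it has an isolated point $\omega$. Choose a disc $U$ centered at $\omega$ such that $U\cap E=\{\omega\}$, and put $U^*=U\setminus\{\omega\}$. Over $U^*$ the map $z_j$ is a branched covering with a finite positive number of sheets.

Fix an index $i$. On $z_j^{-1}(U)$ the function $f_i(z_i)=f_j(z_j)$ is bounded, say by $C$. Since $f_i$ is unbounded, $|f_i|>C$ in some disc with center $b$. Hence $g=1/(z_i-b)$ is bounded on $z_j^{-1}(U)$. Consider
$$
Q(x,y):=\prod_{P\in z_j^{-1}(x)}\big(y-g(P)\big),\qquad x\in U^*,
$$
where the points are counted with multiplicities. This is a monic polynomial in $y$. Its coefficients are bounded and holomorphic in $U^*$, so they extend holomorphically to $U$. Note that $Q(x,0)\ne0$ for $x\in U^*$.

Suppose that $Q(\omega,0)=0$. By Rouch\'e's theorem, for every sufficiently small $y$ the function $Q(\cdot,y)$ has a zero $x\in U$. If $y$ is small and nonzero, then $Q(\omega,y)\ne0$, so $x\in U^*$. Thus $g$ takes all small nonzero values on $z_j^{-1}(U^*)$, and $z_i$ takes all large values there. It follows that $|f_i|\le C$ near infinity, which contradicts Liouville's theorem.

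Consequently $Q(\omega,0)\ne0$, and the roots of $Q(x,\cdot)$ stay away from $0$ for $x$ near $\omega$. This means that $z_i$ is bounded on $z_j^{-1}(U'\setminus\{\omega\})$ for a smaller disc $U'$. By continuity it is bounded on $z_j^{-1}(U')$. This holds for every $i$, and the map $\mathcal R\to\C^4$ is proper. Hence $\omega\notin E$, a contradiction.
\end{proof}

\begin{lemma}\label{4.3l}
There are a compact Riemann surface $\overline{\mathcal R}$ and a finite set $\Pi\subset\overline{\mathcal R}$ such that $\mathcal R=\overline{\mathcal R}\setminus\Pi$. At each point of $\Pi$ the functions $z_1,\dots,z_4$ have poles of one and the same order. At some point $P_\infty\in\Pi$ we have $z_3/z_1=1$ and $z_2/z_1=-1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{4.2l}, the map $z_1:\mathcal R\to\C$ is a finite branched covering, and all four coordinates tend to infinity together. The elementary symmetric functions of the values of $1/z_i$ on the fibers of $z_1$ are meromorphic in $\C$ and bounded near infinity. Hence they are rational. Thus every $z_i$ is an algebraic function of $z_1$, and $V_0$ is a component of an algebraic curve. This gives $\overline{\mathcal R}$ and $\Pi$. It also shows that every $z_i$ has a pole at every point of $\Pi$.

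Put $m_i(r)=\max_{|z|=r}|f_i(z)|$. These functions are strictly increasing, and $m_1=m_2$, $m_3=m_4$. In a local parameter $\tau$ at a point of $\Pi$ write $z_i\sim b_i\tau^{-k_i}$, where $b_i\ne0$ and $k_i\ge1$. In any neighborhood of this point $z_i$ takes all sufficiently large values, and $f_i(z_i)=f_l(z_l)$. Therefore, for all indices $i,l$, every $\varepsilon>0$ and all large $r$,
\begin{equation}\label{4.4}
m_i(r)\le m_l\Big((1+\varepsilon)\,|b_l|\,\big(r/|b_i|\big)^{k_l/k_i}\Big).
\end{equation}
Taking $(i,l)=(1,2)$ and $(i,l)=(2,1)$, we obtain $k_1=k_2$ and $|b_1|=|b_2|$. In the same way $k_3=k_4$ and $|b_3|=|b_4|$.

As $s\to+\infty$, the arc $\gamma(s)$ leaves every compact subset of $\mathcal R$. Being connected, it tends to a single point $P_\infty\in\Pi$. Along the arc $z_1,z_3>0$ and $z_2,z_4<0$ for large $s$. Hence $z_2/z_1\to-1$ and $z_4/z_3\to-1$. Now (\ref{4.1}) gives $(z_3/z_1)^p\to1$, that is, $z_3/z_1\to1$.

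Applying (\ref{4.4}) at $P_\infty$, we find that
$$
m_1(r)\le m_3(2r)\quad\text{and}\quad m_3(r)\le m_1(2r)
$$
for all large $r$. At an arbitrary point of $\Pi$, these inequalities and (\ref{4.4}) yield
$$
m_1(r)\le m_1\big(Cr^{k_3/k_1}\big)\quad\text{and}\quad m_3(r)\le m_3\big(Cr^{k_1/k_3}\big)
$$
for some constant $C$ and all large $r$. Thus $k_1=k_3$, and the lemma is proved.
\end{proof}

Consider on $\overline{\mathcal R}$ the meromorphic function
\begin{equation}\label{4.5}
F:=(z_1^pA)\,(z_2^pB)=\Big(1-\Big(\frac{z_1}{z_3}\Big)^p\Big)\Big(1+\Big(\frac{z_2}{z_3}\Big)^p\Big).
\end{equation}

\begin{lemma}\label{4.4l}
The function $F$ has no poles on $\overline{\mathcal R}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{4.3l}, there are no poles in $\Pi$. It remains to examine a point $P\in\mathcal R$ with $z_3(P)=0$. At such a point $w=1$. Let $J$ be the set of indices $i$ with $z_i(P)=0$.

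If the means are negative, then $f_i(z)-1$ has a simple zero at the origin for every $i$. If the means are zero, the variances coincide by (\ref{3.2}), and $f_i(z)-1\sim\sigma^2z^2/2$ for every $i$. In both cases all functions $z_i$, $i\in J$, vanish at $P$ to the same order $m$. In the centered case their ratios tend to $\pm1$.

If $1\in J$ and $2\in J$, then (\ref{4.5}) shows that $F$ is finite at $P$. To treat the other possibilities, we write (\ref{4.1}) in the form
\begin{equation}\label{4.6}
(z_3/z_1)^p-(z_3/z_2)^p=1-(z_3/z_4)^p.
\end{equation}

Suppose first that $4\in J$. The functions $z_3$ and $z_4$ are distinct, both vanish at $P$, and $M_Y(z_3)=M_Y(z_4)$. Hence $M_Y$ is not injective near the origin, and we are in the centered case. By (\ref{2.2}), we have $Z_Y^{-1}(z_4)=-Z_Y^{-1}(z_3)$ near $P$, so $z_3/z_4\to-1$. The right-hand side of (\ref{4.6}) tends to $2$. Each of the two terms on the left tends to $\pm1$ if its index belongs to $J$, and to $0$ otherwise. Hence $1,2\in J$, and $F$ is finite at $P$.

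Suppose now that $4\notin J$. The right-hand side of (\ref{4.6}) tends to $1$, so at least one of the indices $1,2$ belongs to $J$. If $1\in J$ and $2\notin J$, then $A=z_2^{-p}-z_4^{-p}$ is finite at $P$. The first factor in (\ref{4.5}) then has a zero of order at least $pm$, while the second has a pole of order $pm$. If $2\in J$ and $1\notin J$, then $B=z_1^{-p}+z_4^{-p}$ is finite at $P$, and the two factors exchange their roles. In both cases $F$ is finite at $P$.
\end{proof}

{\bf Proof of Theorem~\ref{func}.}
By Lemma~\ref{4.4l}, the function $F$ is holomorphic on a compact connected Riemann surface, and hence is constant. By Lemma~\ref{4.3l}, $F(P_\infty)=0$. Thus $AB\equiv0$, which contradicts the assumption that $A\not\equiv0$ and $B\not\equiv0$. So one of these two functions vanishes identically. As shown after (\ref{4.2}), this gives $Y\eqd X$ or $Y\eqd-X$.
$\square$

\section{Proof of the uniqueness theorem}

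{\bf Proof of Theorem~\ref{main}.}
Sufficiency is obvious. To prove necessity, assume (\ref{2.1}). Changing the signs of $X$ and $Y$ if necessary, we may suppose that $\E X\le0$ and $\E Y\le0$.

If $\E X=0$, then $\E|S_n|^p=O(n^{p/2})$ by Lemma~\ref{3.2l}. If $\E X<0$, then $\E|S_n|^p\ge n^p|\E X|^p$. The same is true for $Y$. Hence the two means are both zero or both negative.

In the first case (\ref{2.1}) states that $R_n(X)=R_n(Y)$ for infinitely many $n$. In the second case
$$
\E|S_n|^p=R_n(X)-\E S_n^p,\qquad \E|T_n|^p=R_n(Y)-\E T_n^p.
$$
Here $\E S_n^p$ and $\E T_n^p$ are polynomials in $n$, while $R_n(X)$ and $R_n(Y)$ tend to zero by Lemma~\ref{3.2l}. By (\ref{2.1}), the difference of the two polynomials tends to zero along an infinite sequence, so it vanishes identically. Thus again $R_n(X)=R_n(Y)$ for infinitely many $n$.

Lemma~\ref{3.3l} now gives $\rho_X=\rho_Y$ and $D_X\equiv D_Y$. It remains to apply Theorem~\ref{func}.
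$\square$

\medskip
Corollary~\ref{cor1} is a special case of Theorem~\ref{main}, since $c)$ holds by the Riemann--Lebesgue lemma.

\medskip
{\bf Proof of Corollary~\ref{cor2}.}
We take $p=1$ and use the formula of Kac and Spitzer \cite{Kac,Sp}, valid for integrable steps:
$$
\E\max_{0\le k\le n}S_k=\sum_{k=1}^n\frac{\E S_k^+}{k}.
$$
Adding the same formula for $-X$, we see that the expected range equals $\sum_{k\le n}\E|S_k|/k$. Taking differences in $n$ reduces $(1)$ to Theorem~\ref{main}.

In $(2)$ we obtain $\E S_n^+=\E T_n^+$ for all large $n$. The quantity $\E S_n^+$ is asymptotic to $n\E X$ if $\E X>0$. By Lemma~\ref{3.2l}, it has exact order $\sqrt n$ if $\E X=0$, and it tends to zero if $\E X<0$. Hence either $\E X=\E Y\ge0$, or both means are negative.

In the first case $\E|S_n|=2\E S_n^+-n\E X=\E|T_n|$ for large $n$, and Theorem~\ref{main} applies. In the second case $R_n(X)=R_n(Y)$ for large $n$, and we apply Lemma~\ref{3.3l} and Theorem~\ref{func}. In both cases $Y\eqd X$ or $Y\eqd-X$. The means have the same sign, so the latter alternative is possible only if $\E X=0$.
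$\square$

\section{Necessity of the conditions}

The examples in \cite{BMS} use substitutions which preserve the measure $dt/t^2$ in (\ref{1.1}). We use a complex translation of the variable $1/t$, which serves the same purpose by Cauchy's theorem.

\medskip
{\bf Proof of Theorem~\ref{example}.}
Let $\xi$ be a standard exponential random variable. Let the distribution of $X$ be the mixture of the distributions of
$$
-2\xi,\quad 2\xi,\quad 4\xi\qquad\text{with weights}\qquad \tfrac58,\quad\tfrac18,\quad\tfrac14,
$$
and let the distribution of $Y$ be the mixture of the distributions of
$$
-3\xi,\quad \xi,\quad 3\xi\qquad\text{with weights}\qquad \tfrac5{12},\quad\tfrac14,\quad\tfrac13.
$$
Both variables are centered, have densities, and have the stated exponential moment. The right tail of $X$ is of order $e^{-x/4}$, while both tails of $Y$ are of order $e^{-x/3}$. Hence $Y$ is distributed neither as $X$ nor as $-X$.

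Consider the rational function
$$
G(u):=1-\frac{5/4}{u+2}+\frac{1/4}{u-2}+\frac1{u-4}.
$$
Since $\E e^{a\xi z}=1+a/(z^{-1}-a)$, we have
$$
M_X(z)=G(1/z)\quad\text{and}\quad M_Y(z)=G(1+1/z)
$$
for imaginary $z\ne0$. The residues of $G$ add up to zero, so $G(u)=1+O(u^{-2})$ at infinity. The substitution $v=-1/t$ in (\ref{1.1}) gives
$$
\E|S_n|=\frac1\pi\int_\R\big(1-G(iv)^n\big)\,dv,\qquad
\E|T_n|=\frac1\pi\int_\R\big(1-G(1+iv)^n\big)\,dv.
$$
Here the imaginary parts are odd in $v$ and do not contribute. The function $G$ has no poles in the strip $0\le\Re u\le1$. By Cauchy's theorem the two integrals coincide for every $n$.
$\square$

\medskip
{\bf Proof of Remark~\ref{rem}.}
Fix $n_1,\dots,n_k$. For $\theta$ in a small ball centered at the origin of $\R^{k+1}$, the functions
$$
\frac12+\sum_{j=1}^{k+1}\theta_j\cos(\pi jx),\qquad |x|\le1,
$$
are distinct symmetric probability densities. The vector $(\E|S_{n_1}|^p,\dots,\E|S_{n_k}|^p)\in\R^k$ depends continuously on $\theta$. By invariance of domain, this dependence cannot be injective.
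$\square$

\end{document}
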